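\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\BH}{\mathcal{B(H)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}_C}
\newcommand{\cso}{\textsl{CSO}}
\newcommand{\sicso}{\textsl{SICSO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hyp}{Hyp}
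\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Strongly irreducible approximation of CSOs]
{Strongly irreducible approximation of complex symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex symmetric operator on a separable Hilbert space has an arbitrarily small compact perturbation, symmetric for the same conjugation, which is irreducible and commutes with no idempotents other than its Riesz idempotents. We also determine the norm closure of the strongly irreducible complex symmetric operators. In contrast with the theorems of Herrero--Jiang and Ji--Jiang for general operators, connectedness of the spectrum is not sufficient. The one further obstruction is a parity condition at the singular points of the Fredholm domain.
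\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a separable complex Hilbert space and $\BH$ the algebra of bounded operators on it. An operator is \emph{irreducible} if $0$ and $I$ are the only orthogonal projections commuting with it, and \emph{strongly irreducible} if they are the only idempotents commuting with it. The strongly irreducible matrices are those similar to a single Jordan block. Each clopen subset of the spectrum $\sigma(T)$ determines a \emph{Riesz idempotent} commuting with $T$, so strongly irreducible operators have connected spectra. The same is true of their norm limits.

The irreducible operators are dense in $\BH$ by a theorem of Halmos \cite{Halmos}, and small compact perturbations suffice to reach them \cite{RR}. The corresponding results for strong irreducibility lie deeper. Herrero and Jiang \cite{HJ} proved that every operator with connected spectrum is a limit of strongly irreducible operators. Herrero asked whether the perturbation can be compact as well as small. This was confirmed by Ji \cite{Ji} for quasitriangular operators and by Ji and Jiang \cite{JJ} in general.

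We study these problems for complex symmetric operators. A \emph{conjugation} on $\cH$ is a conjugate-linear isometric involution $C$. Put
\[\SC=\{T\in\BH: CTC=T^*\}.\]
The union of the spaces $\SC$ over all conjugations is the set $\cso$ of \emph{complex symmetric} operators \cite{GP}. We write $\sicso$ for the set of its strongly irreducible members.

Zhu \cite{Zhu} showed that each operator in the norm closure $\overline{\cso}$ is approximately unitarily equivalent to a member of $\cso$. Liu, Zhao and Zhu \cite[Theorem 1.2]{LZZ} proved that the irreducible members of $\cso$ are dense in $\cso$, as are the reducible ones when $\dim\cH=\infty$. They asked whether irreducibility can be achieved by a small compact perturbation. Wang and Zhu \cite[Theorem 4.5]{WZ} proved that it can, even within a fixed space $\SC$. These results concern orthogonal projections only, and they leave the following question.

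\begin{question}\label{Q:main}
Which idempotents can be removed from the commutant of a complex symmetric operator by a small symmetric perturbation? In particular, which operators are limits of strongly irreducible complex symmetric operators?
\end{question}

Riesz idempotents survive all small perturbations. Our first theorem says that everything else can be removed. It strengthens the irreducible part of \cite[Theorem 1.2]{LZZ}, and also \cite[Theorem 4.5]{WZ}.

\begin{theorem}\label{T:main}
Let $T\in\SC$ and $\eps>0$. There is a compact $K\in\SC$ with $\|K\|<\eps$ such that $T+K$ is irreducible and every idempotent commuting with $T+K$ is a Riesz idempotent of $T+K$.
\end{theorem}

One might now expect every $T\in\SC$ with connected spectrum to lie in $\overline{\sicso}$. This is false, because removing the other idempotents may force the spectrum to split. To describe when this happens, let $\sigma_e(T)$ be the essential spectrum of $T$ and write $\nul A=\dim\ker A$. For a component $\Omega$ of $\bC\setminus\sigma_e(T)$ and $\lambda\in\Omega$, put
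\[
n_T(\Omega)=\min_{z\in\Omega}\nul(T-z),\qquad
m_T(\lambda)=\lim_{k\to\infty}\big(\nul(T-\lambda)^k-k\,n_T(\Omega)\big).
\]
The nonnegative integer $m_T(\lambda)$ is the dimension of the nilpotent part in the Kato decomposition of $T-\lambda$. The points where it is positive, called \emph{singular points}, do not accumulate in $\Omega$. We call the bounded components of $\bC\setminus\sigma_e(T)$ \emph{holes}.

\begin{definition}
A hole $\Omega$ is \emph{odd} if $n_T(\Omega)=1$ and $m_T(\lambda)$ is odd for some $\lambda\in\Omega$. We let $\sigma^\sharp(T)$ be the compact set obtained from $\sigma(T)$ by deleting all odd holes. If $\dim\cH<\infty$, then $\sigma^\sharp(T)=\sigma(T)$.
\end{definition}

Our second theorem completes the answer to Question \ref{Q:main}.

\begin{theorem}\label{T:SI}
For $T\in\SC$ the following are equivalent.
\begin{enumerate}
\item[(i)] $T\in\overline{\sicso}$.
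\item[(ii)] For every $\eps>0$ there is a compact $K\in\SC$ with $\|K\|<\eps$ such that $T+K$ is strongly irreducible.
\item[(iii)] $\sigma^\sharp(T)$ is connected.
\end{enumerate}
Consequently, $\overline{\sicso}=\{T\in\overline{\cso}:\sigma^\sharp(T)\text{ is connected}\}$.
\end{theorem}

In (i) the conjugations of the approximating operators may vary. Condition (iii) holds, for instance, when $\sigma(T)$ and $\sigma_e(T)$ are both connected.

\begin{example}
Let $S$ be the unilateral shift and put
\[T_m=S^*\oplus S\oplus 0\oplus\tfrac12I_m,\]
where $0$ acts on an infinite-dimensional space and $I_m$ on $\bC^m$. This operator is complex symmetric. Its spectrum is the closed unit disc, so it is a limit of strongly irreducible operators by \cite{HJ}. Its only hole is the punctured disc $\Omega$. We have $n_{T_m}(\Omega)=1$ and $m_{T_m}(\frac12)=m$, and no other point is singular. Hence $T_m\in\overline{\sicso}$ if and only if $m$ is even.
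\end{example}

The main step in the proofs is to bring $T$, by a small compact symmetric perturbation, to a $2\times2$ upper triangular form whose diagonal entries are transposes of each other. Such a form was used in \cite[Proposition 3.18]{LZZ} when $C^*(T)$ contains no nonzero compact operator. In general we obtain it from the similarity orbit theorem and a flow on $\SC$ which moves prescribed eigenvalues and fixes the others.

Section \ref{S:finite} proves both theorems for matrices, and Section \ref{S:infinite} treats infinite-dimensional spaces.

\section{Finite-dimensional case}\label{S:finite}

The notions and the two lemmas in this section apply in every dimension. Write $(e\otimes f)x=\la x,f\ra e$. A conjugation $C$ gives a symmetric bilinear form and a transpose,
\[[x,y]=\la x,Cy\ra,\qquad X^t=CX^*C,\]
with $[Xx,y]=[x,X^ty]$. Thus $\SC$ consists of the \emph{symmetric} operators, those with $T^t=T$.

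A closed subspace $\cM$ is \emph{isotropic} if the form vanishes on it, that is, $C\cM\perp\cM$. It is \emph{Lagrangian} if it equals its annihilator for the form, that is, $C\cM=\cM^\perp$. Similarities which preserve the form preserve all these notions.

Let $\cM$ be an isotropic invariant subspace of $T\in\SC$ and let $\cM_0=(\cM\oplus C\cM)^\perp$. The annihilator $\cM\oplus\cM_0$ of $\cM$ is also invariant, so
\begin{equation}\label{E:core}
T=\begin{bmatrix}X&B&Y\\0&T_0&B^t\\0&0&X^t\end{bmatrix}
\begin{matrix}\cM\\ \cM_0\\ C\cM\end{matrix},
\qquad T_0^t=T_0,\quad Y^t=Y.
\end{equation}
We call $T_0$ the \emph{core} of $T$ relative to $\cM$. An arbitrary perturbation of $X$ (with the corresponding change in $X^t$), or a symmetric perturbation of $T_0$ or $Y$, gives a perturbation of $T$ in $\SC$ of the same norm. If $\cN$ is an isotropic invariant subspace of $T_0$, then $\cM\oplus\cN$ is one for $T$, with the same core.

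A \emph{normal eigenvalue} is an isolated point of the spectrum whose Riesz idempotent has finite rank. That rank is its \emph{multiplicity}, and $\sigma_0(T)$ denotes the set of normal eigenvalues.

\begin{lemma}\label{L:riesz}
Let $T\in\SC$, and let $E$ be a Riesz idempotent of $T$ of finite rank.
\begin{enumerate}
\item[(i)] A form-preserving invertible operator carries $\ran E$ and $\ker E$ onto mutually orthogonal $C$-invariant subspaces.
\item[(ii)] An arbitrarily small perturbation in $\SC$, which changes only $T|_{\ran E}$, makes the eigenvalues of this restriction simple.
\item[(iii)] If $\lambda\in\sigma_0(T)$ is simple, its eigenvectors $y$ satisfy $[y,y]\neq0$. Otherwise $\lambda$ has an eigenvector $y$ with $[y,y]=0$. Passing to the core relative to $\bC y$ lowers the multiplicity of $\lambda$ by two, and leaves the rest of the spectrum and the other multiplicities unchanged.
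\end{enumerate}
\end{lemma}

\begin{proof}
Since $E^t=E$, the form is nondegenerate on $\ran E$, and $\ker E$ is the annihilator of $\ran E$. Choose a basis of $\ran E$ which is orthonormal for the form, and extend it to such a basis of $V=\ran E+C\ran E$. Map it onto an orthonormal basis of $V$ fixed by $C$, and use the identity on $V^\perp$. This proves (i). Part (ii) follows because the discriminant is a nonzero polynomial on the space of symmetric matrices.

Nondegeneracy also gives the first assertion of (iii). An eigenspace of dimension at least two contains a nonzero isotropic vector. If the eigenspace is a line and $\lambda$ is not simple, an eigenvector has the form $y=(T-\lambda)y'$, and then $[y,y]=[y',(T-\lambda)y]=0$. The last assertion is read off from \eqref{E:core}.
\end{proof}

\begin{lemma}\label{L:irr}
Suppose that every idempotent commuting with $T\in\SC$ is a Riesz idempotent. There are form-preserving invertible operators $G$, with $G-I$ compact and arbitrarily small, such that $GTG^{-1}$ is irreducible.
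\end{lemma}

\begin{proof}
The operators $G$ with $G^tG=GG^t=I$ and $G-I$ compact form a complete metric space. The set $\sigma(T)$ has only countably many clopen subsets. By Baire's theorem it suffices to show, for each nontrivial Riesz idempotent $E$, that the closed set of those $G$ for which $P=GEG^{-1}$ is self-adjoint has empty interior.

Such a $P$ commutes with $C$. Choose unit vectors $x\in\ran P$ and $y\in\ker P$ fixed by $C$. For real $s$, let $G_s$ be the identity on $\{x,y\}^\perp$ and put
\[G_sx=(\cosh s)x+\mathrm{i}(\sinh s)y,\qquad G_sy=-\mathrm{i}(\sinh s)x+(\cosh s)y.\]
Then $G_s$ preserves the form. For $s\ne0$ the vectors $G_sx$ and $G_sy$ are not orthogonal, so $G_sPG_s^{-1}$ is not self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:SI} when $\dim\cH=n<\infty$]
Theorem \ref{T:main} follows from Lemma \ref{L:riesz}(ii), with $E=I$, and Lemma \ref{L:irr}.

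Since $\cso$ is closed, only (iii)$\Rightarrow$(ii) needs proof in Theorem \ref{T:SI}. Suppose that $T$ has a single eigenvalue. Repeated use of Lemma \ref{L:riesz}(iii) gives an orthonormal basis $h_1,\dots,h_n$ with $Ch_i=h_{n+1-i}$ in which $T$ is upper triangular. The operator $J=\sum_{i<n}h_i\otimes h_{i+1}$ belongs to $\SC$. For small $s\neq0$, all entries on the first superdiagonal of $T+sJ$ are nonzero. Hence $T+sJ$ is similar to one Jordan block.
\end{proof}

\section{Infinite-dimensional case}\label{S:infinite}

From now on $\dim\cH=\infty$.

\subsection{Tools from approximation theory}

Let $\sigma_{lre}(X)$ be the set of $z$ for which $X-z$ is not semi-Fredholm, and let $\hat X$ be the image of $X$ in the Calkin algebra. For $T\in\SC$ we have $\sigma_{lre}(T)=\sigma_e(T)$, and $\ind(T-z)=0$ off this set. When $T$ is understood we write
\[\Sigma=\sigma_e(T),\qquad d(z)=\dist(z,\Sigma),\qquad \Sigma_\delta=\{z:d(z)<\delta\}.\]
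An operator is \emph{triangular} if its matrix in some orthonormal basis $(h_n)_{n\geq1}$ is upper triangular. A semi-Fredholm triangular operator has nonnegative index \cite[Chapter 6]{He89}.

The next lemma collects four known results, none of which involves a conjugation.

\begin{lemma}\label{L:known}
Let $X\in\BH$ and $\eps>0$.
\begin{enumerate}
\item[(a)] Suppose that each point of $\sigma_0(X)$ is within $\delta$ of $\sigma_{lre}(X)$. There is a compact $K$ with $\|K\|<\delta+\eps$ such that $X+K-z$ is injective or surjective for each $z\notin\sigma_{lre}(X)$.
\item[(b)] Let $N$ be normal with $\sigma(N)=\sigma_e(N)=\sigma_{lre}(X)$. There is a compact $K$ with $\|K\|<\eps$ such that $X+K$ is unitarily equivalent to $\left[\begin{smallmatrix}N&*\\0&X_1\end{smallmatrix}\right]$, where $X_1$ has the same spectrum, the same set $\sigma_{lre}$ and the same indices as $X$. The same holds with $\left[\begin{smallmatrix}X_1&*\\0&N\end{smallmatrix}\right]$.
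\item[(c)] Suppose that, for each $z\notin\sigma_{lre}(X)$, the operator $X-z$ is invertible or has positive index. Let $\Lambda$ be a countable dense subset of $\sigma_{lre}(X)$. There is a compact $K$ with $\|K\|<\eps$ such that $X+K$ is triangular with all diagonal entries in $\Lambda$.
\item[(d)] If $\sigma(X)=\sigma_{lre}(X)=\sigma(A)=\sigma_{lre}(A)$ and this set has no isolated points, then $X$ is a norm limit of operators similar to $A$.
\end{enumerate}
\end{lemma}

Part (a) is \cite[Theorem 3.48]{He89}. Part (b) is \cite[Lemma 3.2.6]{JW} combined with the Weyl--von Neumann--Berg theorem; its second form follows by taking adjoints. Part (c) is a special case of Herrero's theorem on diagonal entries \cite{He86}, applied to a sequence listing each point of $\Lambda$ infinitely often. Part (d) is a special case of the similarity orbit theorem \cite[Theorem 9.2]{AFHV}.

We use two descriptions of the singular points of $T\in\SC$. The first is Kato's decomposition \cite{Kato}. For $\lambda\notin\Sigma$, the space $\cH$ is a topological direct sum $\cH'\dotplus\cH''$ of invariant subspaces such that $\dim\cH''=m_T(\lambda)$, the operator $(T-\lambda)|_{\cH''}$ is nilpotent, and $\nul(T|_{\cH'}-z)$ is constant near $\lambda$. In particular, a strongly irreducible operator has no singular points.

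The second is Apostol's triangular representation \cite[Theorem 3.38]{He89}. Let $\cH_r$ and $\cH_l$ be the closed spans of the spaces $\ker(T-z)$ and $\ker(T-z)^*$, respectively, over all nonsingular $z\notin\Sigma$. These two subspaces are orthogonal. Here $\cH_l=C\cH_r$, so $\cH_r$ is isotropic. For $z$ in a component $\Omega$ of $\bC\setminus\Sigma$, the operator $T|_{\cH_r}-z$ is surjective with nullity $n_T(\Omega)$. Outside $\Sigma$, the spectrum of the core relative to $\cH_r$ consists of the singular points $\lambda$, which are normal eigenvalues of the core of multiplicity $m_T(\lambda)$.

Write $\simeq$ for unitary equivalence by a unitary which intertwines the conjugations. For any operator $A$ on a space $\cK$ with a conjugation $J$, put
\[\Hyp(A)=A\oplus A^t,\]
where $\cK\oplus\cK$ carries the conjugation $(x,y)\mapsto(Jy,Jx)$. This operator is symmetric, and $\cK\oplus0$ is a Lagrangian invariant subspace. If $G$ is invertible, then $G\oplus(G^t)^{-1}$ is a form-preserving similarity between $\Hyp(A)$ and $\Hyp(GAG^{-1})$. The unitary $(x,y)\mapsto2^{-1/2}(x+\mathrm iy,x-\mathrm iy)$ shows that
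\begin{equation}\label{E:hyp}
A\oplus A\simeq\Hyp(A)\qquad\text{if }A^t=A,
\end{equation}
where the left side carries $J\oplus J$.

The following is \cite[Corollary 3.2]{LZZ}, with the conjugations taken into account.

\begin{lemma}\label{L:voi}
For $T\in\SC$ there is a symmetric operator $R\simeq R^{(\infty)}$ with $\sigma(R)=\sigma_{lre}(R)=\Sigma$ such that $T+K\simeq T\oplus R$ for compact operators $K\in\SC$ of arbitrarily small norm. Moreover, $R\simeq\Hyp(R)$.
\end{lemma}

\begin{proof}
Write $T=A+\mathrm iB$ with $A,B$ self-adjoint. They commute with $C$, and so generate a unital real $C^*$-algebra $\mathcal A$ on the real Hilbert space $\{x:Cx=x\}$. Let $\varrho$ be a unital representation of $\mathcal A$ of infinite multiplicity, on a separable real Hilbert space, whose kernel consists of the compact operators in $\mathcal A$.

Voiculescu's theorem \cite{Voi}, which also holds over the real field \cite{Kas}, gives real unitaries $U_n$ such that $U_n^*(Z\oplus\varrho(Z))U_n-Z$ is compact and tends to zero for each $Z\in\mathcal A$. Complexify and put $R=\varrho(A)+\mathrm i\varrho(B)$. This is the image of $\hat T$ under a faithful representation of infinite multiplicity, which gives the assertion about spectra. The last statement follows from \eqref{E:hyp}.
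\end{proof}

\subsection{The parity obstruction}

We first prove that condition (iii) of Theorem \ref{T:SI} is necessary. A related phenomenon is known for matrices: generic singular symmetric pencils can have simple eigenvalues \cite{DDD}.

\begin{lemma}\label{L:parity}
Let $T\in\SC$, and let $\lambda$ lie in a hole $\Omega$ with $n_T(\Omega)=1$. Suppose that $T_j\in\cso$, that $T_j\to T$, and that $\nul(T_j-z)=1$ for all $j$ and all $z$ in a fixed neighbourhood of $\lambda$. Then $m_T(\lambda)$ is even.
\end{lemma}

\begin{proof}
Recall that $\adj(I+N)=\det(I+N)(I+N)^{-1}$ extends to an entire function of the trace class operator $N$. If $\nul(I+N)=1$, then $\adj(I+N)$ has rank one and its products with $I+N$ on both sides vanish.

Take the Kato decomposition at $\lambda$, and a finite rank operator $F$ respecting it such that $T+F-\lambda$ is invertible. For $S$ near $T$ and $z$ in a small disc $U$ about $\lambda$, define
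\[G_S(z)=(S+F-z)^{-1}\adj\big((S-z)(S+F-z)^{-1}\big).\]
This function is holomorphic in $z$, and $G_j:=G_{T_j}$ tends to $G_T$ uniformly on $U$.

For $S=T$ the argument of $\adj$ is a direct sum. Its part on $\cH'$ has nullity one throughout $U$. The determinant of its part on $\cH''$ vanishes at $\lambda$ to order $m=m_T(\lambda)$. Therefore
\begin{equation}\label{E:order}
\|G_T(z)\|\asymp|z-\lambda|^m\qquad(z\to\lambda).
\end{equation}

Let $T_j\in\mathcal S_{C_j}$. The kernels of $T_j-z$ form a holomorphic line bundle on $U$, which has a nowhere vanishing holomorphic section $u_j$. Since $C_ju_j(z)$ spans $\ker(T_j-z)^*$, we have $G_j=f_j\,u_j\otimes C_ju_j$ with $f_j$ holomorphic and zero-free. Absorbing a square root of $f_j$ into $u_j$, we may assume $f_j=1$.

Choose $y$ with $G_T(z)^*y\not\equiv0$ and put $g_j(z)=\la u_j(z),y\ra$. Then
\[\|G_j(z)\|=\|u_j(z)\|^2,\qquad |g_j(z)|^2\,\|G_j(z)\|=\|G_j(z)^*y\|^2.\]
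The $g_j$ are uniformly bounded, so a subsequence converges to a holomorphic function $g$. It satisfies $|g(z)|^2\|G_T(z)\|=\|G_T(z)^*y\|^2$. Both $|g|^2$ and the right side vanish at $\lambda$ to finite even order. By \eqref{E:order}, $m$ is even.
\end{proof}

\begin{proposition}\label{P:nec}
If $T\in\SC\cap\overline{\sicso}$, then $\sigma^\sharp(T)$ is connected.
\end{proposition}

\begin{proof}
Let $T_j\in\sicso$ tend to $T$. Then $\sigma(T)$ is connected. If $\sigma^\sharp(T)$ is not, some Jordan polygon $\Gamma$ in its complement separates it. This polygon cannot lie in the resolvent set, so it lies in an odd hole $\Omega$.

Each side of $\Gamma$ meets both $\Omega$ and its complement, and hence meets $\partial\Omega\subset\Sigma$. By continuity of Riesz idempotents in the Calkin algebra, $\sigma_e(T_j)$ meets both sides of $\Gamma$ for large $j$. The connected set $\sigma(T_j)$ therefore meets $\Gamma$.

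Choose $\lambda\in\Omega$ with $m_T(\lambda)$ odd, and a connected open set $V\supset\Gamma\cup\{\lambda\}$ with $\overline V\subset\Omega$. For large $j$, the operator $T_j-z$ is Fredholm of index zero on $V$. Its nullity is constant there, because $T_j$ has no singular points. This constant is positive since $\sigma(T_j)$ meets $\Gamma$. It is at most one, by upper semicontinuity at a point of $V$ where $\nul(T-z)=1$. This contradicts Lemma \ref{L:parity}.
\end{proof}

\subsection{Moving the eigenvalues of a complex symmetric operator}

Eigenvalues of a general operator are moved by changing diagonal entries in a triangular form. Such a change is not symmetric, but its symmetrization has the same effect on the spectrum to first order. We integrate this observation.

If $\sigma(T)\setminus\Sigma_\delta$ is a finite set of normal eigenvalues, let $\nu(T,\delta)$ be their total multiplicity. Otherwise put $\nu(T,\delta)=\infty$. This number does not increase under sufficiently small compact perturbations.

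\begin{lemma}\label{L:move}
Let $T\in\SC$ and $0<\delta'<\delta$.
\begin{enumerate}
\item[(i)] There are arbitrarily small finite rank $K\in\SC$ with $\nu(T+K,\delta)<\infty$.
\item[(ii)] If $\nu(T,\delta)<\infty$, there is a compact $K\in\SC$ with $\|K\|<2\delta$ and $\nu(T+K,\delta')\leq\nu(T,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z\notin\Sigma$, and let $(e_i)$ be an orthonormal basis of $\ker(T-z)$. As in \cite[Lemma 3.10]{LZZ}, the symmetric operator $\sum Ce_i\otimes e_i$ maps $\ker(T-z)$ onto $\ran(T-z)^\perp$, and adding any nonzero multiple of it makes $T-z$ invertible. Only finitely many components of $\bC\setminus\Sigma$ meet $\{d\geq\delta\}$. Successively smaller perturbations of this kind give a resolvent point in each of them. The spectrum in these components is then discrete, which proves (i).

(ii) Put $\eta=\delta'/2$. By (i) and Lemma \ref{L:riesz}(ii), after an arbitrarily small perturbation we may assume that $\sigma(T)\setminus\Sigma_\eta$ consists of finitely many simple eigenvalues. Let $\lambda_1,\dots,\lambda_p$ be those in $\{\eta<d<\delta\}$. Move each $\lambda_i$ towards a nearest point of $\Sigma$ along a path $\gamma_i(s)=\lambda_i+sv_i$, with speed chosen so that
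\[d(\gamma_i(s))=\eta+(1-s)(d(\lambda_i)-\eta),\qquad 0\le s<1.\]
Then $|v_i|<\delta$.

For each $s$ the points $\gamma_i(s)$ are distinct. Indeed, for $s>0$ the point $\gamma_i(s)$ has a unique nearest point in $\Sigma$, and $d(\gamma_i(s))$ determines $d(\lambda_i)$; so $\gamma_i(s)$ determines $\lambda_i$. Fix $s_1<1$ with all $\gamma_i(s_1)\in\Sigma_{\delta'}$. Choose $r>0$ such that, for $s\in[0,s_1]$, the closed discs of radius $r$ about the points $\gamma_i(s)$ are disjoint and lie in $\{\eta<d<\delta\}$.

Consider pairs $(s,S)$ with $s\in[0,s_1]$, $S\in\SC$ and $S-T$ of trace class. Let $\mathcal U$ be the open set of pairs for which the spectrum of $S$ in the $i$th disc is one simple eigenvalue $\mu_i$, lying in its interior, for each $i$. Apply the Gram--Schmidt process to the corresponding eigenvectors to obtain $f_1,\dots,f_p$, and put
\[D=\sum_iv_i\,f_i\otimes f_i,\qquad V(s,S)=\tfrac12(D+D^t).\]
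The field $V$ is locally Lipschitz for the trace norm, $\|V\|\leq\delta$ and $\|V\|_1\le p\delta$. The resolvent of $S$ is symmetric, and it is upper triangular on the span of $f_1,\dots,f_p$. Hence
\begin{equation}\label{E:trace}
\tr\big((S-z)^{-1}V\big)=\tr\big((S-z)^{-1}D\big)=\sum_i\frac{v_i}{\mu_i-z}.
\end{equation}

Solve $S'=V(s,S)$ with $S(0)=T$. If $E_i$ is the Riesz idempotent of $S$ at $\mu_i$, taking residues in \eqref{E:trace} gives $\mu_i'=\tr(E_iV)=v_i$. Thus $\mu_i=\gamma_i(s)$. The left side of \eqref{E:trace} is the logarithmic derivative in $s$ of the perturbation determinant. Integrating, first for $z$ off the paths $\gamma_i$ and then by continuity, we obtain
\begin{equation}\label{E:det}
\det\big((S(s)-z)(T-z)^{-1}\big)=\prod_i\frac{\gamma_i(s)-z}{\lambda_i-z},\qquad z\notin\sigma(T).
\end{equation}

The order of this determinant at a point is the difference of the multiplicities of that point for $S(s)$ and for $T$ \cite[Chapter IV]{GK}. So \eqref{E:det} says that, outside $\Sigma_\eta$, the spectrum of $S(s)$ is that of $T$ with each $\lambda_i$ replaced by $\gamma_i(s)$, multiplicities included. In particular, \eqref{E:det} implies $(s,S(s))\in\mathcal U$.

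Since $V$ is bounded, the solution has a trace norm limit at the right end of its interval of existence, and \eqref{E:det} persists in the limit. Hence the solution exists on all of $[0,s_1]$. Finally, $\|S(s_1)-T\|\leq\delta$ and $\nu(S(s_1),\delta')=\nu(T,\delta)$.
\end{proof}

\subsection{Lagrangian invariant subspaces}

We begin with operators whose spectrum is close to their essential spectrum. Put
\[\omega(\delta)=\delta+\sup\big\{d(z): z\in\Sigma\ \text{ or }\ \|(\hat T-z)^{-1}\|\geq(2\delta)^{-1}\big\}.\]
Then $\omega(\delta)\to0$ as $\delta\to0$. The function $\omega$ is unchanged by compact perturbations and by compressions to subspaces of finite codimension.

\begin{lemma}\label{L:step}
Let $T\in\SC$ with $\sigma(T)\subset\Sigma_\delta$, and let $x_1,\dots,x_k\in\cH$. There are a finite rank $K\in\SC$ and a finite-dimensional isotropic invariant subspace $\cN$ of $T+K$ such that
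\[\|K\|<2\delta,\qquad \sigma(T+K)\subset\Sigma_{\omega(\delta)},\qquad \max_i\dist(x_i,\cN\oplus C\cN)<1/k.\]
\end{lemma}

\begin{proof}
Let $\Delta=\{d\leq\delta\}$, and let $D$ be a diagonal operator with spectrum $\Delta$.

{\it Claim.} There is $T_1\in\SC$ with $\|T_1-T\|<2\delta$ which is carried to $\Hyp(D)$ by a form-preserving similarity.

By Lemma \ref{L:voi}, up to $\simeq$, the operator $T$ is arbitrarily close to $T\oplus\Hyp(R)$. Apply Lemma \ref{L:known}(b) to $R$ with $N=\bigoplus_i\alpha_iI$, where the $\alpha_i$ are dense in $\Sigma$ and each summand is infinite-dimensional. Add to each $\alpha_iI$ a normal operator with spectrum $\{|z|\leq\delta\}$. This gives $R_1$ with $\|R_1-R\|<3\delta/2$ and $\sigma(R_1)=\sigma_{lre}(R_1)=\Delta$.

The operator $A=T^{(\infty)}\oplus D$ also satisfies $\sigma(A)=\sigma_{lre}(A)=\Delta$. By Lemma \ref{L:known}(d), $T\oplus\Hyp(R_1)$ is a limit of images of $T\oplus\Hyp(A)$ under form-preserving similarities. By \eqref{E:hyp} and the Eilenberg swindle,
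\[T\oplus\Hyp(A)\simeq T\oplus T^{(\infty)}\oplus\Hyp(D)\simeq T^{(\infty)}\oplus\Hyp(D)\simeq\Hyp(A).\]
A second use of Lemma \ref{L:known}(d) approximates $A$ by operators similar to $D$. This proves the claim.

Thus $\sigma(T_1)=\Delta$, and $T_1$ has a Lagrangian subspace spanned by eigenvectors. Let $\cN$ be spanned by finitely many of them, enough to give the required distance estimate. Choose finite rank projections $P_n\uparrow I$ which commute with $C$ and whose ranges contain $\cN+T\cN$. Put $K_n=P_n(T_1-T)P_n$. Then $K_n\in\SC$, $\|K_n\|<2\delta$, and $T+K_n$ agrees with $T_1$ on $\cN$.

Suppose that the spectral inclusion fails for every $n$. Then there are $z_n$ with $d(z_n)\geq\omega(\delta)$ and unit vectors $y_n$ with $(T+K_n)y_n=z_ny_n$. Along a subsequence, $z_n\to z$ and $y_n\to y$ weakly. By the definition of $\omega$, we have $\|(\hat T-z)^{-1}\|<(2\delta)^{-1}$; in particular $z\notin\Delta$. Since $(T+K_n)^*\to T_1^*$ strongly, $T_1y=zy$, and so $y=0$. It follows that
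\[2\delta<\|(\hat T-z)^{-1}\|^{-1}\leq\liminf\|(T-z)y_n\|=\liminf\|K_ny_n\|\leq2\delta,\]
a contradiction.
\end{proof}

\begin{lemma}\label{L:lagr}
Let $T\in\SC$ with $\sigma(T)\subset\Sigma_\delta$. There are a compact $K\in\SC$ with $\|K\|<3\delta$ and a Lagrangian invariant subspace $\cL$ of $T+K$ such that $(T+K)|_{\cL}-z$ is Fredholm of nonnegative index for all $z\notin\Sigma$.
\end{lemma}

\begin{proof}
Choose $\delta>\delta_1>\delta_2>\dots>0$ with $\sum_k(2\delta_k+2\omega(\delta_k))<\delta$, and an orthonormal basis $(e_i)$ of $\cH$. By Lemma \ref{L:move}(ii), a perturbation of norm less than $2\delta$ moves the spectrum into $\Sigma_{\delta_1}$. Put $\cN_0=\{0\}$.

Suppose that the current operator has a finite-dimensional isotropic invariant subspace $\cN_{k-1}$ whose core has spectrum in $\Sigma_{\delta_k}$. Apply Lemma \ref{L:step} to this core and to the projections of $e_1,\dots,e_k$ onto its space. At a cost less than $2\delta_k$, we obtain a finite-dimensional isotropic invariant subspace $\cN_k\supset\cN_{k-1}$ with $\dist(e_i,\cN_k\oplus C\cN_k)<1/k$ for $i\le k$. Because the outer blocks in \eqref{E:core} are finite-dimensional, the new core has spectrum in $\Sigma_{\omega(\delta_k)}$. Lemma \ref{L:move}(ii) moves its spectrum into $\Sigma_{\delta_{k+1}}$ at a cost less than $2\omega(\delta_k)$.

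Let $K$ be the sum of all these perturbations and $\cL$ the closure of $\bigcup_k\cN_k$. Then $\cL$ is Lagrangian. Perturbations made after stage $k$ vanish on $\cN_k$, so each $\cN_k$ is invariant for $T+K$ and $(T+K)|_\cL$ is triangular. For $z\notin\Sigma$, the restriction to $\cL$ of the Fredholm operator $T+K-z$ has closed range and finite-dimensional kernel. Its index is nonnegative by triangularity, so it is Fredholm.
\end{proof}

To deal with holes contained in the spectrum we use a standard subnormal model.

\begin{lemma}\label{L:model}
Let $\Omega$ be a bounded domain. There are a normal operator $N=\left[\begin{smallmatrix}*&*\\0&A\end{smallmatrix}\right]$ with $\sigma(N)\subset\partial\Omega$ and a bounded linear functional $\varphi$ on the space of $A$ with the following properties. For $z\notin\overline\Omega$, the operator $A-z$ is invertible. For $z\in\Omega$, it is surjective and has a one-dimensional kernel on which $\varphi\neq0$.
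\end{lemma}

\begin{proof}
Fix $z_0\in\Omega$. By the maximum principle and the Hahn--Banach theorem, there is a measure $\mu$ on $\partial\Omega$ with $\int f\,d\mu=f(z_0)$ for all rational functions $f$ with poles off $\overline\Omega$. Let $\cR$ be the closure of these functions in $L^2(|\mu|)$. Let $N$ be multiplication by the variable, and put $S=N|_\cR$.

For $z\notin\overline\Omega$, the operator $S-z$ is invertible. For $z\in\Omega$, it is bounded below and $\ran(S-z)+\bC1=\cR$. Integration against $\mu$ shows that $1\notin\ran(S-z_0)$. So the index is $-1$ throughout $\Omega$, and $1\notin\ran(S-z)$ there.

Let $J$ be complex conjugation of functions. Then $J\cR$ is invariant for $N^*$, and the compression of $N$ to it is $A=JS^*J$. Take $\varphi=\la\cdot,1\ra$.
\end{proof}

\begin{proposition}\label{P:lagr}
Let $T\in\SC$ with $\sigma_0(T)=\emptyset$, and let $\eps>0$. There are a compact $K\in\SC$ with $\|K\|<\eps$ and a Lagrangian invariant subspace $\cL$ of $T+K$ such that $X=(T+K)|_\cL$ satisfies
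\begin{enumerate}
\item[(i)] $\sigma_{lre}(X)=\Sigma$, and $X-z$ is Fredholm and surjective for $z\notin\Sigma$;
\item[(ii)] $\sigma^\sharp(T)\subset\sigma(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta<\eps/12$ such that every operator within $6\delta$ of $T$ has its spectrum within $\eps/4$ of $\sigma(T)$. Since $\sigma_0(T)=\emptyset$, the set $\sigma(T)$ is the union of $\Sigma$ and the holes with $n_T(\Omega)\ge1$, and all singular points lie in such holes.

{\it Step 1. Removing singular points in pairs.}
Start with the isotropic invariant subspace $\cH_r$. Only finitely many singular points lie outside $\Sigma_\delta$. By repeated use of Lemma \ref{L:riesz}(iii), we enlarge $\cH_r$ by finitely many dimensions to an isotropic invariant subspace $\cM_1$ with the following property. Outside $\Sigma_\delta$, the spectrum of its core $T_1$ consists of simple eigenvalues, located at the points where $m_T$ is odd. On each component $\Omega$ we still have $\ind(T|_{\cM_1}-z)=n_T(\Omega)$.

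Let $\Omega_1,\dots,\Omega_q$ be the holes containing these simple eigenvalues; possibly $q=0$. Take $N_j,A_j,\varphi_j$ for $\Omega_j$ from Lemma \ref{L:model}, and put $A=\bigoplus_jA_j$.

{\it Step 2. Enlarging the core.}
We use Lemma \ref{L:voi}, and then Lemma \ref{L:known}(b) with a normal operator having $\bigoplus_jN_j$ as a direct summand. A compact perturbation in $\SC$ of norm less than $2\delta$ turns $T$, up to $\simeq$, into
\[T\oplus R\oplus\Hyp(R)\oplus\Hyp\left(\begin{bmatrix}R'&*\\0&A\end{bmatrix}\right),\]
where the last matrix is unitarily equivalent to a compact perturbation of $R$. Hence $R'-z$ is Fredholm off $\Sigma$, with index $-1$ on each $\Omega_j$ and $0$ elsewhere.

Let $\cM$ be the sum of $\cM_1$, the first summand of the space of $\Hyp(R)$, and the space of $R'$. This subspace is isotropic and invariant. The restriction to it is $X_1=T|_{\cM_1}\oplus R\oplus R'$, and the core is $A\oplus T_2\oplus A^t$ with $T_2=T_1\oplus R$. On a component $\Omega$,
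\begin{equation}\label{E:index}
\ind(X_1-z)=\begin{cases}n_T(\Omega)-1,&\Omega\in\{\Omega_1,\dots,\Omega_q\},\\ n_T(\Omega),&\text{otherwise.}\end{cases}
\end{equation}
This index is nonnegative. It is positive on $\sigma^\sharp(T)\setminus\Sigma$, since a hole $\Omega_j$ with $n_T(\Omega_j)=1$ is odd.

{\it Step 3. Removing the remaining singular points.}
Fix $j$, and let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $T_2$ in $\Omega_j\setminus\Sigma_\delta$. Define nonzero numbers $w_i$ by
\[\sum_i\frac{w_i}{z-\lambda_i}=\prod_i\frac1{z-\lambda_i}.\]
By Lemma \ref{L:riesz}(iii), we can choose corresponding eigenvectors $y_i$ with $[y_i,y_i]=w_i$. They are mutually orthogonal for the form. Put $\xi_j=\sum_iy_i$.

Having done this for each $j$, define $b$ on the space of $A$ by $b(\oplus_j x_j)=\sum_j\varphi_j(x_j)\xi_j$. For small $s>0$, the symmetric operator
\[W=\begin{bmatrix}A&0&0\\ sb&T_2&0\\0&sb^t&A^t\end{bmatrix}\]
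is a finite rank perturbation of the core of norm less than $\delta$, and $\sigma_e(W)=\Sigma$.

We claim that $\sigma(W)\subset\Sigma_\delta$. Let $z\notin\Sigma_\delta$. If $z$ lies in no $\Omega_j$, the diagonal entries of $W-z$ are invertible. If $z\in\Omega_j$, it suffices to show that $W-z$ is injective. Let $(x_1,x_2,x_3)$ be in its kernel. Then $x_1=\alpha u$, where $u\in\ker(A_j-z)$ and $\varphi_j(u)=1$. The second row, and the third row paired with $u$, give
\[(T_2-z)x_2=-s\alpha\xi_j,\qquad [x_2,\xi_j]=0.\]
If $z$ is none of the $\lambda_i$, then $x_2=s\alpha\sum_iy_i/(z-\lambda_i)$. The second equation becomes $s\alpha\prod_i(z-\lambda_i)^{-1}=0$, so $\alpha=0$ and $x_2=0$. If $z=\lambda_i$, pairing the first equation with $y_i$ gives $\alpha=0$. Then $x_2\in\bC y_i$, and the second equation gives $x_2=0$. In both cases $x_3=0$, because $A^t-z$ is injective. This proves the claim.

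{\it Step 4. Conclusion.}
Apply Lemma \ref{L:lagr} to $W$, and let $\cL$ be the sum of $\cM$ and the resulting subspace. The total perturbation $K_1$ so far has norm less than $6\delta$. The subspace $\cL$ is Lagrangian and invariant for $T+K_1$. Put $X_2=(T+K_1)|_\cL$. Off $\Sigma$, the operator $X_2-z$ is Fredholm with index at least \eqref{E:index}. Since $R$ is a direct summand of $X_2$, we have $\sigma_{lre}(X_2)=\Sigma$.

As $X_2$ extends $T|_{\cH_r}$, every point of the open set $\sigma(T)\setminus\Sigma$ is an eigenvalue of $X_2$. A normal eigenvalue of $X_2$ therefore lies in $\sigma(T+K_1)\setminus\sigma(T)$, and so is within $\eps/4$ of $\partial\sigma(T)\subset\Sigma$. Lemma \ref{L:known}(a) now gives a compact perturbation $X$ of $X_2$, with $\|X-X_2\|<\eps/2$, which satisfies (i). The indices are unchanged, so (ii) holds. Replacing $X_2$ and $X_2^t$ by $X$ and $X^t$ finishes the proof.
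\end{proof}

\subsection{Small compact perturbations}

It remains to perturb the entries $X$ and $Y$ of \eqref{E:core} when the core is absent. The next result is a variant, for arbitrary spectra, of Ji's theorem \cite{Ji}, and we give a direct proof. If $Q$ is an idempotent commuting with $X$, let $\sigma_{su}(X,Q)$ be the set of $z$ for which $(X-z)|_{\ran Q}$ is not surjective. This set contains the boundary of $\sigma(X|_{\ran Q})$, so it is nonempty when $Q\neq0$.

\begin{proposition}\label{P:tri}
Let $X\in\BH$ and $\Sigma=\sigma_{lre}(X)$. Suppose that $X-z$ is Fredholm and surjective for $z\notin\Sigma$. Let $\Lambda$ be a countable dense subset of $\Sigma$. Then $X$ has arbitrarily small compact perturbations $X'$ with the following properties.
\begin{enumerate}
\item[(i)] $X'-z$ has dense range for every $z$, and the spaces $\ker(X'-\lambda)^k$, for $\lambda\in\Lambda$ and $k\geq1$, span a dense subspace.
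\item[(ii)] The idempotents commuting with $X'$ form a countable commuting family.
\item[(iii)] If $Q$ is such an idempotent and $\sigma_{su}(X',Q)\cap\sigma_{su}(X',I-Q)=\emptyset$, then $Q$ is a Riesz idempotent of $X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1. A list of pairs.}
Write $\Lambda$ as an increasing union of finite sets $\Lambda_j$, where $\Lambda_j$ is a $2^{-j}$-net of $\Sigma$. Fix a large $j_0$. For $j=j_0,j_0+1,\dots$ in turn, list all pairs of distinct points of $\Lambda_{j+1}$ at distance at most $5\cdot2^{-j}$. Call the resulting list $(\lambda_k,\mu_k)$; it may be finite or empty. The numbers $s_k=|\lambda_k-\mu_k|^{1/2}$ are uniformly small, and they tend to zero if the list is infinite.

Suppose that $\chi:\Lambda\to\{0,1\}$ satisfies $\chi(\lambda_k)=\chi(\mu_k)$ for all but finitely many $k$, say for all pairs of levels $j\geq j_1$. Descending through the nets, we see that each point of $\Lambda$ has the same value as some point of $\Lambda_{j_1}$ within distance $2\cdot2^{-j_1}$. Hence any two points of $\Lambda$ at distance at most $2^{-j_1}$ have the same value. So $\chi$ extends continuously to $\Sigma$. In particular, there are only countably many such functions $\chi$.

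{\it Step 2. A triangular form.}
Let $D$ be a diagonal operator whose eigenvalues are the points of $\Lambda$, each of infinite multiplicity. Apply Lemma \ref{L:known}(b) twice and then Lemma \ref{L:known}(c). After a small compact perturbation we have
\[X=\begin{bmatrix}D&*&*\\0&X_1&*\\0&0&D\end{bmatrix},\]
where $X_1$ is triangular with diagonal entries in $\Lambda$.

In the first copy of $D$, choose disjoint pairs $e_k,f_k$ of basis vectors with eigenvalues $\lambda_k,\mu_k$, leaving infinitely many basis vectors unused for each $\lambda\in\Lambda$. Add the small compact operator $\sum_ks_k\,e_k\otimes f_k$. Then
\[e_k\quad\text{and}\quad e_k'=e_k+s_k^{-1}(\mu_k-\lambda_k)f_k\]
are eigenvectors for $\lambda_k$ and $\mu_k$, and $\|e_k-e_k'\|=s_k$. List all the $e_k$, all the $e_k'$ and the unused basis vectors of this copy of $D$ as $x_1,x_2,\dots$, with eigenvalues $\alpha_1,\alpha_2,\dots$.

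By a further small Hilbert--Schmidt perturbation, we make each column of the blocks $*$ finitely supported. Every basis vector then lies in a finite-dimensional invariant coordinate subspace. Hence the three bases can be merged into one sequence $(h_n)$ in which the operator, still called $X$, is upper triangular. The last copy of $D$ provides, for each $\lambda\in\Lambda$, infinitely many $n$ with $(X-\lambda)^*h_n=0$.

{\it Step 3. A space of perturbations.}
Take $r_n>0$ with $\sum_n nr_n$ small. Let $\cF$ be the set of strictly upper triangular matrices whose entries in column $n$ have modulus at most $r_n$. It is a norm compact set of small compact operators. For $F\in\cF$, let $\cR_\lambda(F)$ be the space of finitely supported vectors annihilated by a power of $X+F-\lambda$. As $\lambda$ runs through $\Lambda$, these spaces span all finitely supported vectors. We can choose the $r_n$ so that
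\begin{equation}\label{E:near}
\dist(x_l,\cR_{\alpha_l}(F))<1/l\qquad(l\geq1,\ F\in\cF).
\end{equation}
To see this, take a finite upper left corner containing the support of $x_l$. The Riesz idempotent at $\alpha_l$ of this corner of $X+F$ is uniformly continuous in $F$, because the diagonal is fixed. It fixes $x_l$ when $F$ vanishes on the one or two basis vectors supporting $x_l$. So it suffices to decrease $r_n$ for those indices. Each $r_n$ is decreased at most twice.

{\it Step 4. One-dimensional eigenspaces.}
For $\lambda\in\Lambda$, let $g_\lambda$ be the first basis vector with diagonal entry $\lambda$. Given $i,j\ge1$, consider the open subset of $\cF$ defined by
\begin{equation}\label{E:open}
\dist\big(h_i,\ \ran(X+F-\lambda)^*+\bC g_\lambda\big)<1/j.
\end{equation}
We show that it is dense. It suffices to approximate an $F$ which has finitely many nonzero entries and satisfies the defining inequalities of $\cF$ strictly.

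Let $\cH_n$ be the span of $h_1,\dots,h_n$. Choose $n$ such that $h_i,g_\lambda\in\cH_n$ and $(X+F-\lambda)^*h_n=0$. An arbitrarily small change above the diagonal of the $n\times n$ corner makes the $\lambda$-eigenspace of this corner one-dimensional. Indeed, this is a Zariski open condition on those entries, and it holds for bidiagonal matrices with nonzero superdiagonal entries. Row $n$ is not affected.

The eigenvector of the corner has a nonzero $g_\lambda$-coordinate. Hence there are $y\in\cH_n$, $c\in\bC$ and $w\perp\cH_n$ with
\[(X+F-\lambda)^*y+cg_\lambda=h_i+w.\]
Choose a finitely supported $w'\perp\cH_n$ with $\|w-w'\|<1/j$, and put $F_s=F+s\,h_n\otimes w'$. For small $s>0$ we have $F_s\in\cF$ and $(X+F_s-\lambda)^*h_n=sw'$. The range of $(X+F_s-\lambda)^*$ thus contains $w'$, and so it also contains $(X+F-\lambda)^*y$. Therefore $F_s$ satisfies \eqref{E:open}.

By Baire's theorem, some $F\in\cF$ satisfies \eqref{E:open} for all $\lambda,i,j$. Put $X'=X+F$ and $\cR_\lambda=\cR_\lambda(F)$. Then $\ker(X'-\lambda)\cap g_\lambda^\perp=\{0\}$, so $\nul(X'-\lambda)=1$ for all $\lambda\in\Lambda$.

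{\it Step 5. Verification.}
Each $\lambda\in\Lambda$ occurs infinitely often on the diagonal. Hence $\cR_\lambda=\bigcup_k\ker(X'-\lambda)^k$ is spanned by a single infinite Jordan chain. For every $z$, the operator $X'-z$ maps $\cR_\lambda$ onto itself. This gives (i).

An idempotent $Q$ commuting with $X'$ acts on the chain $\cR_\lambda$ as a scalar $\chi(\lambda)\in\{0,1\}$, and $\chi$ determines $Q$. By \eqref{E:near}, $Qx_l-\chi(\alpha_l)x_l\to0$. Since $Q$ is bounded and $\|e_k-e_k'\|=s_k$, we have $\chi(\lambda_k)=\chi(\mu_k)$ for all but finitely many $k$. Step 1 now gives (ii).

For (iii), we first note that
\begin{equation}\label{E:ker}
\lambda\in\Lambda\ \text{ and }\ \ker(X'-\lambda)\cap\ran Q\neq\{0\}\quad\Longrightarrow\quad\lambda\in\sigma_{su}(X',Q).
\end{equation}
Indeed, the hypothesis gives $\cR_\lambda\subset\ran Q$. The unused basis vectors for $\lambda$ form an orthonormal sequence on which $X'-\lambda$ tends to zero. By \eqref{E:near}, their distances from $\ran Q$ tend to zero as well. So $(X'-\lambda)|_{\ran Q}$, whose kernel is one-dimensional, cannot have closed range.

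Now let $Q$ be as in (iii), and suppose that the spectra of $X'|_{\ran Q}$ and $X'|_{\ker Q}$ intersect. A boundary point $z$ of the intersection is a boundary point of one of them, say the second. Then $z\in\sigma_{su}(X',I-Q)$, and so $z\in\Sigma$ by (i). By hypothesis, $(X'-z)|_{\ran Q}$ is surjective, and it is not invertible. Both properties persist when $z$ is replaced by a nearby point $\lambda\in\Lambda$. This contradicts \eqref{E:ker}. The two spectra are therefore disjoint, which means that $Q$ is a Riesz idempotent.
\end{proof}

The last perturbation keeps the corner entry out of the range of a Rosenblum operator. This is a familiar device in the study of strong irreducibility; see \cite{JW}.

\begin{proposition}\label{P:final}
Let $T\in\SC$ with $\sigma_0(T)=\emptyset$. There are arbitrarily small compact $K\in\SC$ such that every idempotent commuting with $T+K$ is a Riesz idempotent, and $\sigma(T+K)$ is the union of $\sigma^\sharp(T)$ and a possibly empty family of holes.
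\end{proposition}

\begin{proof}
By Propositions \ref{P:lagr} and \ref{P:tri}, a small compact perturbation of $T$ in $\SC$ has the form
\[T'=\begin{bmatrix}X&Y\\0&X^t\end{bmatrix}\begin{matrix}\cL\\C\cL\end{matrix},\]
where $X$ has the properties listed in both propositions. (Those in the first survive the second perturbation, because indices are preserved and all ranges are dense.) Every point of $\sigma(X)$ is an approximate eigenvalue of $X$. Hence $\sigma(T')=\sigma(X)$ whatever $Y$ is, and this set has the required form.

Let $\mathcal B$ be the countable family of idempotents commuting with $X$. For $Z:C\cL\to\cL$ put $\tau(Z)=XZ-ZX^t$.

{\it Claim.} After a small compact symmetric perturbation of $Y$, we have $QYP^t\notin\ran\tau$ whenever $P,Q\in\mathcal B$ and $\sigma_{su}(X,P)\cap\sigma_{su}(X,Q)\neq\emptyset$.

Fix such $P,Q$ and an integer $n$. Among the compact symmetric perturbations $Y'$ of $Y$, consider those for which $QY'P^t=\tau(Z)$ for some $Z$ with $\|Z\|\le n$. They form a closed set, by weak operator compactness. By Baire's theorem it suffices to show that this set has empty interior.

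Take $\lambda\in\sigma_{su}(X,P)\cap\sigma_{su}(X,Q)$. By duality there are unit vectors $u_k\in\ran P^t$ and $v_k\in\ran Q^t$ on which $X^t-\lambda$ tends to zero. Every $Y'$ in our set satisfies
\[|[Y'u_k,v_k]|=|[\tau(Z)u_k,v_k]|\leq n\big(\|(X^t-\lambda)u_k\|+\|(X^t-\lambda)v_k\|\big).\]
So $[Y'u_k,v_k]\to0$ uniformly on the set. On the other hand, $F_k=Cv_k\otimes u_k+Cu_k\otimes v_k$ is symmetric, has norm at most $2$, and satisfies $[F_ku_k,v_k]=1+|\la u_k,v_k\ra|^2\ge1$. Hence the set contains no ball. This proves the claim.

Let $E$ be an idempotent commuting with $T'$. By Proposition \ref{P:tri}(i), $X^t$ has no eigenvalues, and $\cL$ is the closed span of the spaces $\ker(T'-\lambda)^k$ with $\lambda\in\Lambda$. So $E$ leaves $\cL$ invariant, and
\[E=\begin{bmatrix}E_1&Z\\0&E_2^t\end{bmatrix},\qquad E_1,E_2\in\mathcal B,\qquad E_1Y-YE_2^t=\tau(Z).\]
Multiplying the last equation by $E_1$ on the left and by $(I-E_2)^t$ on the right gives $E_1Y(I-E_2)^t\in\ran\tau$. By the claim,
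\begin{equation}\label{E:disj}
\sigma_{su}(X,E_1)\cap\sigma_{su}(X,I-E_2)=\emptyset.
\end{equation}
Both sets contain $\sigma_{su}(X,E_1(I-E_2))$, so $E_1(I-E_2)=0$. The same argument for $I-E$ gives $(I-E_1)E_2=0$. Thus $E_1=E_2$. By \eqref{E:disj} and Proposition \ref{P:tri}(iii), this is a Riesz idempotent of $X$.

Let $E_0$ be the Riesz idempotent of $T'$ for the same clopen set. It has the same diagonal entries as $E$, so $(E-E_0)^2=0$. Since $E$ and $E_0$ are commuting idempotents, $E-E_0=(E-E_0)^3=0$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\delta=\eps/10$. By Lemma \ref{L:move}(i), there is a finite rank perturbation $T_0\in\SC$ of $T$ with $\|T_0-T\|<\delta$ and $n:=\nu(T_0,\delta)<\infty$. By Lemma \ref{L:move}(ii), there are compact perturbations $T_k\in\SC$ of $T_0$ with
\[\|T_{k+1}-T_k\|<2^{1-k}\delta,\qquad \nu(T_k,2^{-k}\delta)\leq n\qquad(k\geq0).\]
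Their limit $T_\infty$ is a compact perturbation of $T$ with $\|T_\infty-T\|<\eps/2$. Normal eigenvalues persist under small perturbations, so $T_\infty$ has at most $n$ of them.

By Lemma \ref{L:riesz}(i), a form-preserving similarity carries $T_\infty$ to a direct sum $A\oplus B$ of symmetric operators with disjoint spectra, where $A$ acts on a finite-dimensional space and $\sigma_0(B)=\emptyset$. Perturb $A$ so that its eigenvalues are simple, and perturb $B$ by Proposition \ref{P:final}. If the perturbations are small, the spectra remain disjoint. Every operator commuting with the direct sum is then block diagonal, so every idempotent commuting with it is a Riesz idempotent.

The similarity is fixed and these perturbations are arbitrarily small. Transferring them back and applying Lemma \ref{L:irr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SI}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{P:nec}.

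Assume (iii). A normal eigenvalue of $T$ would be an isolated point of $\sigma^\sharp(T)$ outside its nonempty subset $\Sigma$. Hence $\sigma_0(T)=\emptyset$, and Proposition \ref{P:final} applies. The closure of each hole is connected and meets $\Sigma\subset\sigma^\sharp(T)$. So $\sigma(T+K)$ is connected, its Riesz idempotents are trivial, and $T+K$ is strongly irreducible. This proves (ii).

Finally, each operator in $\overline{\cso}$ is approximately unitarily equivalent to one in $\cso$ \cite[Theorem 3]{Zhu}. Approximate unitary equivalence preserves membership in $\overline{\sicso}$. It also preserves the spectrum, the essential spectrum and the nullities of the Fredholm operators $(T-\lambda)^k$, and therefore $\sigma^\sharp$. The description of $\overline{\sicso}$ follows.
\end{proof}

\end{document}
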